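# One-Step Interpolation: When Coalgebraic μ-Calculi Satisfy the Janin–Walukiewicz, Craig and Lyndon Theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a coalgebraic μ-calculus is the bisimulation-invariant fragment of its monadic second-order logic. For every set functor and every monotone signature, we show that this follows from Craig interpolation. If the signature contains the ordinary box modality, the converse holds as well. Both properties are then equivalent to Lyndon interpolation, to the Lyndon theorem, to closure under least fixpoints of semantically monotone formulas, and to Lyndon interpolation for one-step formulas.

It follows that a functor preserving inverse images satisfies the Janin–Walukiewicz theorem exactly when it weakly preserves pullbacks of finite sets. The choice of modalities matters too: all these properties fail for the probabilistic μ-calculus with threshold modalities, and for the majority μ-calculus.

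## 1. Introduction

Three theorems account for much of the model theory of the modal μ-calculus. Janin and Walukiewicz [13] proved that it is the bisimulation-invariant fragment of monadic second-order logic (MSO). D'Agostino and Hollenberg [4] proved that it has interpolation, even uniform interpolation. They also proved a Lyndon theorem, by which semantic monotonicity in a letter can always be turned into syntactic positivity.

Coalgebraic μ-calculi [2, 8] extend the language to weighted, probabilistic, neighbourhood and other systems. The three theorems have been carried over under various sufficient conditions. Enqvist, Seifan and Venema [6] introduced MSO for coalgebras and asked which functors satisfy the Janin–Walukiewicz theorem. They proved it for functors with adequate uniform constructions, and for the monotone μ-calculus. Marti, Seifan and Venema [16] obtained uniform interpolation from quasi-functorial lax extensions. Enqvist and Venema [7] derived uniform interpolation and the Lyndon theorem from a disjunctive basis. Their paper originally contained a Janin–Walukiewicz theorem too, which the corrected version withdraws and leaves open. These results do not say when the three theorems fail, or whether they depend on one another.

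We prove two theorems. The first needs no hypothesis on the functor or on the monotone signature: **Craig interpolation implies the Janin–Walukiewicz theorem** (Theorem 3.1). The second concerns signatures containing the modality "all successors satisfy", as the standard, graded, probabilistic and alternating-time signatures do. For these, **the Janin–Walukiewicz theorem, Craig interpolation and the Lyndon theorem are equivalent, and they hold exactly when one-step formulas have Lyndon interpolation** (Theorem 4.3).

For the first theorem we show that, on trees, an invariant MSO formula is a projection of a μ-calculus formula. The same holds for its negation, and an interpolant between the two does the rest. For the second we turn any failure of one-step interpolation into a monotone formula whose least fixpoint the μ-calculus cannot define, even on finite models. Such a fixpoint is always invariant and MSO-definable. By contrast, monotone and positive fixpoints are equally expressive over first-order logic on finite structures [12].

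Section 6 answers the question of [6] for all functors that preserve inverse images, and decides several concrete signatures. It also gives a signature that satisfies all three theorems but has neither uniform interpolation nor a disjunctive basis.

**Related work.** The closest result is due to Seifan, Schröder and Pattinson [19]. They introduced one-step interpolation for fixpoint-free logics with finitely many modalities, showed that it implies uniform interpolation, and related it to preservation of finite surjective weak pullbacks. Lyndon interpolation for the standard μ-calculus is proved in [1], and Dvorkin [5] studies interpolation and positivity in fixpoint-free modal logics. Using interpolation to separate complementary projective classes is a standard idea of abstract model theory [15]. Our automata and unfoldings follow [6, 7], and our simulations are those of Gorín and Schröder [9].

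## 2. Preliminaries

### 2.1. Fixpoint logic and second-order logic

We fix a set functor $T$, assumed as in [7] to preserve inclusions. A *signature* $\Lambda$ is a set of monotone predicate liftings of finite arity, closed under Boolean duals. The letter $\Gamma$ always denotes a **finite** subset of $\Lambda$ closed under duals.

A *model* $\mathbb S=(S,\sigma,V)$ over a finite set of letters consists of a transition map $\sigma:S\to TS$ and, for each $s$, the set $V(s)$ of letters true at $s$, its *colour*. Homomorphisms preserve colours and commute with transitions.

The language $\mu\mathrm{ML}_\Lambda$ has letters, Boolean connectives, modalities $\heartsuit_\lambda$ for $\lambda\in\Lambda$, and fixpoints $\mu p.\varphi$ with $\varphi$ syntactically positive in $p$. A point $s$ satisfies $\heartsuit_\lambda(\varphi_1,\dots,\varphi_n)$ if $\sigma(s)\in\lambda_S([\![\varphi_1]\!],\dots,[\![\varphi_n]\!])$.

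The language $\mathrm{MSO}_\Lambda$ of [6] is interpreted in pointed models. It has Boolean connectives, set quantifiers, and three kinds of atoms:

- $\mathsf{sr}(p)$, saying that $p$ holds at the distinguished point and nowhere else;
- $p\subseteq q$;
- $\lambda(p,q_1,\dots,q_n)$, saying that all $p$-points satisfy $\heartsuit_\lambda(q_1,\dots,q_n)$.

**Definition 2.1.** A formula is *invariant* if homomorphisms of pointed models preserve and reflect its truth. The signature $\Lambda$ has the *Janin–Walukiewicz property* if every invariant formula of $\mathrm{MSO}_\Lambda$ is equivalent to a formula of $\mu\mathrm{ML}_\Lambda$.

Conversely, formulas of $\mu\mathrm{ML}_\Lambda$ are always invariant and expressible in $\mathrm{MSO}_\Lambda$ [6].

Entailment $\varphi\models\psi$ refers to pointed models. Let $\mathrm{Lit}(\varphi)$ be the set of literals occurring free in the negation normal form of $\varphi$. Suppose $\varphi\models\theta\models\psi$. Then $\theta$ is a *Craig interpolant* if its free letters occur free in both $\varphi$ and $\psi$. It is a *Lyndon interpolant* if $\mathrm{Lit}(\theta)\subseteq\mathrm{Lit}(\varphi)\cap\mathrm{Lit}(\psi)$.

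For colours $c,d$ and a set $L$ of literals, write $c\sqsubseteq_L d$ if every literal of $L$ true in $c$ is true in $d$. Raising colours along $\sqsubseteq_{\mathrm{Lit}(\varphi)}$ preserves the truth of $\varphi$.

**Proposition 2.2.** *If $c\sqsubseteq_{L\cap L'}d$, then $c\sqsubseteq_L e\sqsubseteq_{L'}d$ for some colour $e$.*

*Proof.* Define $e$ letter by letter. Where $c$ and $d$ agree, let $e$ agree with them. Otherwise the literal true in $c$ is missing from $L$ or from $L'$. Let $e$ agree with $d$ in the first case and with $c$ in the second. ∎

### 2.2. One-step logic and definable sets

A *one-step frame* is a pair $(X,\xi)$ with $\xi\in TX$. With a *marking* $m:X\to\mathcal PA$ it forms a *one-step model* over $A$. *One-step formulas* over $A$ are Boolean combinations of formulas $\heartsuit_\lambda(\pi_1,\dots,\pi_n)$, where the $\pi_i$ are Boolean formulas over $A$. The negation-free ones form the set $\mathrm{1ML}^+(A)$. By naturality, truth in $(X,\xi,m)$ depends only on $Tm(\xi)$. Entailment and interpolation for one-step formulas are defined as above.

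Put $A_*=A\cup\{*\}$. We read a map $f:X\to A_*$ as the marking that gives $x$ the single variable $f(x)$, or no variable if $f(x)=*$.

**Definition 2.3.** For $\xi,\xi'\in TX$, write $\xi\equiv_\Gamma\xi'$ if they belong to the same sets $\lambda_X(\bar U)$, for all $\lambda\in\Gamma$ and all tuples $\bar U$ of subsets of $X$. For finite $A$, a subset of $TA$ is *definable* if it is a union of $\equiv_\Gamma$-classes for some $\Gamma$.

Every map $Tf$ preserves $\equiv_\Gamma$, and for finite $A$ there are finitely many classes in $TA$. We will repeatedly use the following **exchange principle**, which is immediate from the semantics: replacing any number of transitions $\sigma(s)$ by $\equiv_\Gamma$-equivalent ones does not affect the truth of formulas of $\mathrm{MSO}_\Gamma$ or $\mu\mathrm{ML}_\Gamma$.

**Proposition 2.4.** *Let $A\subseteq A'$ be finite and let $\mathcal A\subseteq TA'$ be definable. There is $\delta\in\mathrm{1ML}^+(A)$ such that, for all $(X,\xi)$ and $f:X\to A'$,*
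$$Tf(\xi)\in\mathcal A\cap TA\ \Longrightarrow\ (X,\xi,f)\Vdash\delta\ \Longrightarrow\ Tf(\xi)\in\mathcal A .$$

*Proof.* Let $\mathcal A$ be a union of $\equiv_\Gamma$-classes, and put
$$\delta=\bigvee_{\zeta\in\mathcal A\cap TA}\ \bigwedge\Big\{\heartsuit_\lambda\big(\textstyle\bigvee U_1,\dots,\bigvee U_n\big)\ \Big|\ \lambda\in\Gamma,\ \zeta\in\lambda_A(U_1,\dots,U_n)\Big\}.$$
This formula is finite up to repetition, and the first implication is clear. Suppose the disjunct for $\zeta$ holds. If $\zeta\in\lambda_{A'}(\bar U)$ with $\lambda\in\Gamma$, then $\zeta\in\lambda_A(\bar U\cap A)$, so $Tf(\xi)\in\lambda_{A'}(\bar U\cap A)\subseteq\lambda_{A'}(\bar U)$. Since $\Gamma$ is closed under duals, $Tf(\xi)\equiv_\Gamma\zeta$. ∎

When $A=A'$ we say that $\delta$ *defines* $\mathcal A$. Given a finite set $W$ of variables and $g:\mathcal PW\to A$, we can substitute for each $a$ in $\delta$ a Boolean description of $g^{-1}(a)$. The result is a one-step formula over $W$ expressing $T(g\circ m)(\xi)\in\mathcal A$.

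### 2.3. Tree models and automata

A *tree model* is a model on a rooted tree, pointed at the root, such that $\sigma(s)\in TC_s$, where $C_s$ is the set of children of $s$.

A *presentation* of a model chooses for each point $s$ a frame $(Y_s,\upsilon_s)$ and a map $e_s:Y_s\to S$ with $\sigma(s)=Te_s(\upsilon_s)$. Its *unfolding* from $s_0$ is the following tree model. The root is a copy of $s_0$. A copy of $s$ has the colour of $s$, the transition $\upsilon_s$, and one child for each $y\in Y_s$, which is a copy of $e_s(y)$. Sending copies to originals is a homomorphism. Every model has a presentation with $Y_s=S$, so entailments between invariant formulas can be checked on trees.

**Definition 2.5.** An *automaton* $\mathbb A=(A,\Theta,\Omega,a_I)$ has finitely many states, a priority map $\Omega$ and an initial state $a_I$. For each state $a$ and colour $c$, $\Theta(a,c)$ is an arbitrary class of one-step models over $A$, closed under isomorphism and under enlarging the marking. It is a *$\Lambda$-automaton* if each such class is given by a formula of $\mathrm{1ML}^+(A)$.

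In the acceptance game on a tree model, player $\exists$ at position $(a,s)$ chooses $m$ with $(C_s,\sigma(s),m)\in\Theta(a,V(s))$. Then $\forall$ chooses $(b,x)$ with $b\in m(x)$. A player who cannot move loses, and $\exists$ wins an infinite match if the largest priority occurring infinitely often is even. The tree is *accepted* if she wins from $a_I$ at the root.

A *run* on a tree model is a map $r:S\to A_*$ such that:

- the root is labelled $a_I$, and children of nodes labelled $*$ are labelled $*$;
- if $r(s)\ne *$, then $(C_s,\sigma(s),r|_{C_s})\in\Theta(r(s),V(s))$;
- every infinite branch avoiding $*$ satisfies the parity condition.

We use positional determinacy of parity games and determinization of stream automata [10].

For $\Lambda$-automata the game can be played on any model, with markings on all of $S$. These automata have the same expressive power as $\mu\mathrm{ML}_\Lambda$ [8]. To obtain a formula, one writes for each state $a$ an equation whose right side is equivalent to $\Theta(a,c)$ at points of colour $c$, and solves the system by nested fixpoints.

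The next proposition is standard; compare [6, 7].

**Proposition 2.6.** *For every $\varphi\in\mathrm{MSO}_\Lambda$, some automaton has a run on exactly the tree models of $\varphi$. For $\varphi\in\mu\mathrm{ML}_\Lambda$ it can be chosen to be a $\Lambda$-automaton.*

*Proof.* Given $\mathbb A$, take a deterministic parity automaton for the streams of relations on $A$ all of whose traces satisfy the parity condition of $\mathbb A$. Write $z\cdot R$ for its transitions and $z_I$ for its initial state. Let $\mathbb A^\sharp$ have states $(R,z)$, with the priority of $z$, and initial state $(\{(a_I,a_I)\},z_I)$. A marking $m$ is allowed at $(R,z)$ if, for each $a$ in the range of $R$, the marking
$$x\mapsto\{b\mid (a,b)\in R'\text{ for some }R'\text{ with }(R',z\cdot R)\in m(x)\}$$
is allowed by $\mathbb A$ at $a$.

A positional winning strategy for $\mathbb A$ gives a run of $\mathbb A^\sharp$: at each child of $s$, record the pairs $(a,b)$ such that $(a,s)$ is reachable and the move at $(a,s)$ marks that child with $b$. Conversely, the displayed markings turn a run into a winning strategy. If $\mathbb A$ is a $\Lambda$-automaton, so is $\mathbb A^\sharp$. This proves the second assertion.

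It remains to see that MSO-definable classes of trees are accepted by automata. Atoms and disjunctions are immediate. For negation, add $1$ to all priorities and allow $m$ iff its pointwise complement was not allowed. For $\exists p$, use the states of $\mathbb A^\sharp$ and allow all enlargements of the maps into $A^\sharp_*$ that $\mathbb A^\sharp$ allows for either value of $p$. A winning strategy may be assumed to play such maps. It then reaches each node in at most one state, and so determines a valuation of $p$ and a run. ∎

## 3. From interpolation to expressive completeness

In this section $T$ and $\Lambda$ are arbitrary.

**Theorem 3.1.** *If $\mu\mathrm{ML}_\Lambda$ has Craig interpolation, then $\Lambda$ has the Janin–Walukiewicz property.*

A disjunctive basis yields uniform interpolation [7], so this includes the case left open in that paper. For the rest of the section, assume that $\mu\mathrm{ML}_\Lambda$ has Craig interpolation.

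### 3.1. Amalgamation up to finitely many modalities

**Proposition 3.2.** *One-step formulas have Craig interpolation.*

*Proof.* We may fix $\tau\in T1$, since otherwise there are no one-step models. Let $M(X,\xi,m)$ be the model consisting of $X$ and a fresh root. The root has empty colour and transition $\xi$. Each $x\in X$ has colour $m(x)$, and its transition is the copy of $\tau$ in $T\{x\}$. A one-step formula holds at the root iff it holds in $(X,\xi,m)$.

A one-step entailment with shared variables $W$ is also an entailment in $\mu\mathrm{ML}_\Lambda$, so it has an interpolant $\theta$ there. By exchange, the set
$$\mathcal C=\{\zeta\in T\mathcal PW\mid M(\mathcal PW,\zeta,\mathrm{id})\Vdash\theta\}$$
is definable. Put $m_W(x)=m(x)\cap W$. Over the letters $W$, this map induces a homomorphism $M(X,\xi,m)\to M(\mathcal PW,Tm_W(\xi),\mathrm{id})$. Hence a one-step formula over $W$ expressing $Tm_W(\xi)\in\mathcal C$ is an interpolant. ∎

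The image of a definable set under a map $Tf$ need not be definable. The next proposition provides definable approximations to such images whose errors can be corrected simultaneously, by a change invisible to $\Gamma$.

**Proposition 3.3.** *Fix $\Gamma$, finitely many surjections $f_j:Y_j\to K$ between nonempty finite sets, and definable sets $\mathcal D_j\subseteq TY_j$. There are definable sets $\mathcal E_j\subseteq TK$ with $Tf_j[\mathcal D_j]\subseteq\mathcal E_j$ and the following property. For every $\xi\in TK$ there is $\xi^\circ\equiv_\Gamma\xi$ such that, for all $j$,*
$$\xi\in\mathcal E_j\ \Longrightarrow\ \xi^\circ\in Tf_j[\mathcal D_j].$$

*Proof.* Add to the family every $\equiv_\Gamma$-class of $TK$, with the identity of $K$ as its surjection. It suffices to find definable $\mathcal E_j\supseteq Tf_j[\mathcal D_j]$ such that, for every subfamily,
$$\bigcap_j Tf_j[\mathcal D_j]=\varnothing\quad\Longrightarrow\quad\bigcap_j\mathcal E_j=\varnothing.$$
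Indeed, the subfamily $\{j\mid\xi\in\mathcal E_j\}$ includes the class of $\xi$, and any common element of its images will serve as $\xi^\circ$. We may treat the subfamilies separately and intersect the results. So suppose the images for $j=1,\dots,r$ have empty intersection.

Choose disjoint finite sets of variables $W,W_1,\dots,W_r$ and a surjection $g:\mathcal PW\to K$ with a section $i$. Take the $W_j$ large enough that there are maps $g_j:\mathcal P(W\cup W_j)\to Y_j$ sending, for each $d\subseteq W$, the set $\{c\mid c\cap W=d\}$ onto $f_j^{-1}(g(d))$. Let $\alpha_j$ be a one-step formula over $W\cup W_j$ expressing $T(g_j\circ m)(\xi)\in\mathcal D_j$.

The conjunction of the $\alpha_j$ is unsatisfiable, since in a model of it $T(g\circ m_W)(\xi)$ would lie in all the images. By Proposition 3.2 we can replace the $\alpha_j$, one at a time, by consequences $\gamma_j$ over $W$, keeping the conjunction unsatisfiable. Put $\mathcal E_j=\{\xi\mid(K,\xi,i)\Vdash\gamma_j\}$. These sets are definable and have empty intersection.

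Finally, choose $m:Y_j\to\mathcal P(W\cup W_j)$ with $g_j\circ m=\mathrm{id}$ and $m_W=i\circ f_j$. For $\upsilon\in\mathcal D_j$, the model $(Y_j,\upsilon,m)$ satisfies $\alpha_j$ and hence $\gamma_j$. Thus $Tf_j(\upsilon)\in\mathcal E_j$. ∎

### 3.2. A normal form for invariant formulas

**Proposition 3.4.** *For every invariant $\varphi\in\mathrm{MSO}_\Lambda$ there is $\psi\in\mu\mathrm{ML}_\Lambda$, with additional letters $\bar p$, such that $\varphi$ is equivalent to $\exists\bar p.\psi$ on tree models.*

*Proof.* Choose $\Gamma$ with $\varphi\in\mathrm{MSO}_\Gamma$. We may assume that $\neg\varphi$ is satisfiable. Let $\mathbb A$ and $\mathbb B$ have runs on exactly the tree models of $\varphi$ and $\neg\varphi$, respectively. Delete the states of $\mathbb B$ that occur in no run. For each remaining $b\in B$, fix a tree $\mathbb T_b$ with a run of $\mathbb B$ starting at $b$.

We will build an automaton that refutes $\mathbb B$ while sorting the children of each node into boundedly many classes. With fresh elements $\hat b$, put
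$$K=A_*\times(\mathcal PB)^B,\qquad K'=K\cup\{\hat b\mid b\in B_*\}.$$
For $n:K\to\mathcal PB$ let
$$Y_n=\{(b,k)\in B_*\times K\mid b=*\text{ or }b\in n(k)\}\ \cup\ \{(b,\hat b)\mid b\in B_*\}.$$
It has projections $\pi_1:Y_n\to B_*$ and $\pi_2:Y_n\to K'$, and $\pi_2$ is surjective. Let $\mathcal D(b,c,n)\subseteq TY_n$ be the closure under $\equiv_\Gamma$ of
$$\{Tf(\omega)\mid f:Z\to Y_n,\ (Z,\omega,\pi_1\circ f)\in\Theta_{\mathbb B}(b,c)\}.$$
Proposition 3.3, applied to all these sets and the maps $\pi_2$, gives definable sets $\mathcal E(b,c,n)\subseteq TK'$. Proposition 2.4, applied to $K\subseteq K'$ and the *complement* of $\mathcal E(b,c,n)$, gives a formula $\delta_{b,c,n}\in\mathrm{1ML}^+(K)$.

Let $\mathbb D$ have the states and initial state of $\mathbb B$, with all priorities increased by $1$. It allows $(X,\xi,m)$ at $(b,c)$ iff there are $h:X\to K_*$ and $n:K\to\mathcal PB$ such that
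$$(X,\xi,h)\Vdash\delta_{b,c,n}\quad\text{and}\quad m(x)\supseteq B\setminus n(h(x))\text{ whenever }h(x)\ne *.\tag{1}$$

**Claim 1.** Every tree accepted by $\mathbb D$ satisfies $\varphi$.

*Proof of Claim.* Suppose $\mathbb B$ has a run $r$ on the tree. We show that, in the game for $\mathbb D$, player $\forall$ can stay at positions $(r(s),s)$. He then wins, because the priorities have been shifted.

Let $\exists$ play $m$ at $(b,s)=(r(s),s)$, with witnesses $h,n$, and let $c=V(s)$. Define $h':C_s\to K'$ by $h'(x)=h(x)$ if $h(x)\ne *$, and $h'(x)=\widehat{r(x)}$ otherwise. The formula $\delta_{b,c,n}$ remains true under $h'$, so $Th'(\sigma(s))\notin\mathcal E(b,c,n)$.

If $\langle r,h'\rangle$ mapped $C_s$ into $Y_n$, it would send $\sigma(s)$ into $\mathcal D(b,c,n)$, and $Th'(\sigma(s))$ would lie in $\mathcal E(b,c,n)$. So $(r(x),h'(x))\notin Y_n$ for some child $x$. This means that $h(x)\in K$ and $r(x)\in B\setminus n(h(x))\subseteq m(x)$. Hence $\forall$ can move to $(r(x),x)$. ◀

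**Claim 2.** Every tree satisfying $\varphi$ is accepted by $\mathbb D$.

*Proof of Claim.* Let $r$ be a run of $\mathbb A$ on a tree $\mathbb S$ with root $s_I$. Let $G\subseteq B\times S$ be the set of positions won by $\forall$ in the game for $\mathbb D$, and fix a positional strategy for him that wins on $G$. Suppose $(b_I,s_I)\in G$. We will construct a model of both $\varphi$ and $\neg\varphi$.

For $(b,s)\in G$ and $x\in C_s$, let $m_{b,s}(x)$ consist of those $b'$ for which $(b',x)$ is his reply to some legal move at $(b,s)$. For $(b,s)\notin G$, put $m_{b,s}(x)=\varnothing$. Since his strategy wins, we have:

> (†) Every sequence $(b_i,s_i)$ that starts in $G$ and satisfies $b_{i+1}\in m_{b_i,s_i}(s_{i+1})$ stays in $G$. If infinite, it satisfies the parity condition of $\mathbb B$.

Define
$$h_s:C_s\to K,\qquad h_s(x)=\big(r(x),(m_{b,s}(x))_{b\in B}\big),\qquad \xi_s=Th_s(\sigma(s))\in TK.$$
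Let $n_{b,s}:K\to\mathcal PB$ satisfy $n_{b,s}\circ h_s=m_{b,s}$ and be empty outside the range of $h_s$.

At a position $(b,s)\in G$, the marking $x\mapsto B\setminus m_{b,s}(x)$ is illegal, since a reply to it would contradict the definition of $m_{b,s}$. By (1), $\delta_{b,V(s),n_{b,s}}$ is false in $(C_s,\sigma(s),h_s)$. As $\xi_s\in TK$, it follows that $\xi_s\in\mathcal E(b,V(s),n_{b,s})$. Proposition 3.3 now provides, for each $s$, a single $\xi_s^\circ\equiv_\Gamma\xi_s$ in $TK'$ and elements
$$\upsilon_{b,s}\in\mathcal D(b,V(s),n_{b,s})\quad\text{with}\quad T\pi_2(\upsilon_{b,s})=\xi_s^\circ\qquad\text{whenever }(b,s)\in G.\tag{2}$$

Let $S'$ be the disjoint union of $\mathbb S$ and the trees $\mathbb T_b$. For $s\in S$, define $e_s:K'\to S'$ as follows. If $k$ is in the range of $h_s$, let $e_s(k)$ be a child $x$ of $s$ with $h_s(x)=k$. For $b\in B$, let $e_s(\hat b)$ be the root of $\mathbb T_b$. Send the remaining elements to $s$. We define four pointed models, each satisfying $\varphi$.

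1. In $S'$, give each $s\in S$ the transition $Te_s(\xi_s)$, and point the model at $s_I$. Present these transitions by the frames $(C_s,\sigma(s))$ and the maps $e_s\circ h_s$. These maps send children to children and preserve $r$. So $r$ lifts to a run of $\mathbb A$ on the unfolding, and $\varphi$ holds by invariance.

2. Replace each $Te_s(\xi_s)$ by $Te_s(\xi_s^\circ)$. Then $\varphi$ holds by exchange.

3. Form a model on $B_*\times S'$, pointed at $(b_I,s_I)$, in which $(b,s)$ has the colour of $s$. A point $(b,s)\in G$ has transition $T(\mathrm{id}\times e_s)(\upsilon_{b,s})$. Any other point $(b,s)$ has the transition of $s$ in the second model, copied into $\{*\}\times S'$. By (2), projection to the second model is a homomorphism. So $\varphi$ holds by invariance.

4. By the definition of $\mathcal D$, each $\upsilon_{b,s}$ is $\equiv_\Gamma$-equivalent to some $Tf(\omega)$, where $f:Z\to Y_{n_{b,s}}$ and $(Z,\omega,\pi_1\circ f)\in\Theta_{\mathbb B}(b,V(s))$. Make these replacements. Then $\varphi$ holds by exchange.

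Unfold the fourth model. At points of $G$ use the frames $(Z,\omega)$ and the maps $(\mathrm{id}\times e_s)\circ f$. At points over the trees $\mathbb T_b$ use their original sets of children. Elsewhere use any presentation.

Label the root $b_I$. Given a copy of $(b,s)\in G$ labelled $b$, label its child $z$ by $b'=\pi_1f(z)$. There are three cases.

- If $b'=*$, label all descendants of $z$ by $*$.
- If $b'\ne*$ and $f(z)=(b',\widehat{b'})$, the subtree at $z$ is a copy of $\mathbb T_{b'}$. Label it by the run fixed earlier.
- Otherwise $f(z)=(b',k)$ with $b'\in n_{b,s}(k)$. Then $z$ is a copy of $(b',x)$ for a child $x$ of $s$ with $b'\in m_{b,s}(x)$. This point is again in $G$, and we continue.

By (†), the labelling is a run of $\mathbb B$. So the fourth model also satisfies $\neg\varphi$, a contradiction. ◀

It remains to record the witnesses $h$ of (1) in new letters $p_{b,k}$, for $b\in B$ and $k\in K$. Add to $\mathbb D$ states $t_{b,k}$. The transition of $t_{b,k}$ is $\top$ if $k$ is the unique index with $p_{b,k}$ true, and $\bot$ otherwise. Replace the transition at $(b,c)$ by
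$$\bigvee_n\delta_{b,c,n}\Big[k\mapsto t_{b,k}\wedge\bigwedge\big(B\setminus n(k)\big)\Big].$$
This gives a $\Lambda$-automaton; let $\psi$ be an equivalent formula.

Given a positional winning strategy for $\mathbb D$, make $p_{b,k}$ true at $x\in C_s$ iff the witness used at $(b,s)$ sends $x$ to $k$. Then $\psi$ holds. Conversely, suppose $\psi$ holds under some valuation of the new letters. A winning move marks each child with at most one of the states $t_{b,k}$, for fixed $b$. The extensions of the substituted formulas are therefore disjoint, and they define a map $h$ satisfying (1). So $\mathbb D$ accepts. ∎

**Proof of Theorem 3.1.** Let $\varphi$ be invariant. On trees we have $\varphi\equiv\exists\bar p.\psi$ and $\neg\varphi\equiv\exists\bar q.\psi'$, with $\bar p$ and $\bar q$ disjoint. Thus $\psi\models\neg\psi'$ on trees, and hence on all models. A Craig interpolant contains neither $\bar p$ nor $\bar q$, so it agrees with $\varphi$ on trees. By invariance it agrees with $\varphi$ everywhere. ∎

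## 4. Supported signatures

### 4.1. The characterization

**Definition 4.1.** A set $U\subseteq X$ *supports* $\xi\in TX$ if $\xi\in TU$. A signature is *supported* if it contains a lifting $\Box$ with $\Box_X(U)=TU$. We write $\Diamond$ for its dual.

Naturality of $\Box$ says that $T$ *preserves inverse images*: $U$ supports $Tf(\xi)$ iff $f^{-1}[U]$ supports $\xi$. Applied to inclusions, this shows that supports are closed under finite intersections. So $\Box$ is a normal modality. Markings that agree on a support satisfy the same one-step formulas.

For $R\subseteq X\times Y$, $\xi\in TX$ and $\zeta\in TY$, write $\xi\preceq_\Gamma^R\zeta$ if
$$\xi\in\lambda_X(U_1,\dots,U_n)\ \Longrightarrow\ \zeta\in\lambda_Y(R[U_1],\dots,R[U_n])$$
for all $\lambda\in\Gamma$ and all $U_i\subseteq X$. This is the simulation condition of [9]. Monotonicity and naturality give two facts.

- **(S1)** If $\xi\preceq^R_\Gamma\zeta$, every negation-free one-step $\Gamma$-formula true in $(X,\xi,m)$ is true in $(Y,\zeta,m')$, where $m'(y)=\bigcup\{m(x)\mid xRy\}$.
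- **(S2)** If $\xi\preceq_\Gamma^R\zeta$ and $(f\times g)[R]\subseteq R'$, then $Tf(\xi)\preceq_\Gamma^{R'}Tg(\zeta)$.

**Definition 4.2.** An *obstruction* consists of finite sets $A,B$, a relation $R\subseteq A\times B$, and definable sets $\mathcal A\subseteq TA$ and $\mathcal B\subseteq TB$, such that:

- **(O1)** no $\rho\in TR$ has $T\pi_1(\rho)\in\mathcal A$ and $T\pi_2(\rho)\in\mathcal B$;
- **(O2)** for every $\Gamma$ there are $\xi\in\mathcal A$ and $\zeta\in\mathcal B$ with $\xi\preceq_\Gamma^R\zeta$.

**Theorem 4.3.** *For a supported signature $\Lambda$, the following are equivalent.*

1. *One-step formulas have Lyndon interpolation.*
2. *$\mu\mathrm{ML}_\Lambda$ has Lyndon interpolation.*
3. *$\mu\mathrm{ML}_\Lambda$ has Craig interpolation.*
4. *$\Lambda$ has the Janin–Walukiewicz property.*
5. *Every formula of $\mu\mathrm{ML}_\Lambda$ that is monotone in a letter $p$ is equivalent to one that is positive in $p$.*
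6. *For every formula of $\mu\mathrm{ML}_\Lambda$ that is monotone in $p$, its least fixpoint in $p$ is definable in $\mu\mathrm{ML}_\Lambda$.*
7. *$\Lambda$ has no obstruction.*

The implication from (6) to (7) is proved in Section 5. We treat the other implications here.

### 4.2. Lyndon interpolation

**Proposition 4.4.** *If $\Lambda$ has no obstruction, one-step formulas have Lyndon interpolation.*

*Proof.* Let $\alpha\models\beta$ be a one-step entailment over a finite set $W$, and let $L=\mathrm{Lit}(\alpha)\cap\mathrm{Lit}(\beta)$. Take $A=B=\mathcal PW$ and $R={\sqsubseteq_L}$. Let $\mathcal A$ and $\mathcal B$ consist of the elements satisfying $\alpha$ and $\neg\beta$, respectively, under the identity marking.

Proposition 2.2 gives a marking $m$ on $R$ with $c\sqsubseteq_{\mathrm{Lit}(\alpha)}m(c,d)\sqsubseteq_{\mathrm{Lit}(\beta)}d$. If $\rho$ violated (O1), then $(R,\rho,m)$ would satisfy $\alpha\wedge\neg\beta$. So (O1) holds, and (O2) must fail for some $\Gamma$.

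For $U\subseteq\mathcal PW$, put $\varepsilon_U=\bigvee_{c\in U}\bigwedge\{\ell\in L\mid\ell\text{ true in }c\}$. Under the identity marking its extension is $R[U]\supseteq U$. Let
$$\gamma=\bigvee_{\xi\in\mathcal A}\bigwedge\{\heartsuit_\lambda(\varepsilon_{U_1},\dots,\varepsilon_{U_n})\mid\lambda\in\Gamma,\ \xi\in\lambda_A(U_1,\dots,U_n)\}.$$
This formula is finite up to repetition, its literals are in $L$, and $\alpha\models\gamma$. If $\zeta\in TB$ satisfies $\gamma$, then $\xi\preceq_\Gamma^R\zeta$ for some $\xi\in\mathcal A$, so $\zeta\notin\mathcal B$. Thus $\gamma\models\beta$. ∎

**Proposition 4.5.** *For supported $\Lambda$, one-step Lyndon interpolation implies Lyndon interpolation for $\mu\mathrm{ML}_\Lambda$.*

*Proof.* Let $\varphi\models\psi$ and $L=\mathrm{Lit}(\varphi)\cap\mathrm{Lit}(\psi)$. Take $\Lambda$-automata $\mathbb A$ and $\mathbb B$, with disjoint state sets, that have runs on exactly the tree models of $\varphi$ and $\neg\psi$. Put $\Theta_{\mathbb B}(*,d)=\top$.

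Consider tuples $(a,c,b,d,R)$ with $a\in A$, $b\in B_*$, colours $c,d$, and $R\subseteq A_*\times B_*$. Call such a tuple *consistent* if some $\rho\in TR$ satisfies $\Theta_{\mathbb A}(a,c)$ under $\pi_1$ and $\Theta_{\mathbb B}(b,d)$ under $\pi_2$.

**Claim.** For each inconsistent tuple there is $\gamma\in\mathrm{1ML}^+(A)$ such that, on every frame $(X,\xi)$:

- (i) a map $X\to A_*$ satisfying $\Theta_{\mathbb A}(a,c)$ satisfies $\gamma$;
- (ii) there are no $m:X\to\mathcal PA$ satisfying $\gamma$ and $g:X\to B_*$ satisfying $\Theta_{\mathbb B}(b,d)$ with $(m(x)\cup\{*\})\times\{g(x)\}\subseteq R$ for all $x$.

*Proof of Claim.* Let $\bar\Theta$ be $\Theta_{\mathbb A}(a,c)$ written in a fresh copy $\bar A$ of $A$. Let the Boolean formula $\varepsilon$ say that at most one variable of $\bar A$ holds, and that each implies its original. Let $\varepsilon'$ say that the true $B$-variables describe some $b'\in B_*$ with $(*,b')\in R$, and that all $a'\in A$ with $(a',b')\notin R$ are false. Then
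$$\bar\Theta\wedge\Box\varepsilon\ \models\ \neg\big(\Theta_{\mathbb B}(b,d)\wedge\Box\varepsilon'\big).$$
Indeed, a countermodel would have a support on which the $\bar A$- and $B$-markings define a map into $R$, making the tuple consistent. The shared variables are in $A$ and occur only positively. A Lyndon interpolant in negation normal form is therefore in $\mathrm{1ML}^+(A)$. Its two entailments give (i) and (ii). ◀

Let $\gamma_{a,c}$ be the conjunction of these formulas over all inconsistent tuples beginning with $a,c$. Let $\mathbb I$ be $\mathbb A$ with the transitions
$$\Theta_{\mathbb I}(a,d)=\bigvee\{\gamma_{a,c}\mid c\sqsubseteq_L d\}.$$
Its equations can be written $a=\bigvee_c\big(\bigwedge\{\ell\in L\mid\ell\text{ true in }c\}\wedge\gamma_{a,c}\big)$. So $\mathbb I$ is equivalent to a formula $\theta$ with $\mathrm{Lit}(\theta)\subseteq L$. By (i), $\varphi\models\theta$.

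Suppose some tree $\mathbb S$ is accepted by $\mathbb I$ and has a run $r$ of $\mathbb B$. Fix a positional winning strategy for $\mathbb I$. We present a coalgebra on the pairs $(a,s)$ that are winning or have $a=*$, and give it two colourings. The second colour of $(a,s)$ is always $V(s)$.

At $(*,s)$, use the frame $(C_s,\sigma(s))$, the map $x\mapsto(*,x)$, and the first colour $V(s)$.

At a winning pair $(a,s)$, the strategy plays a marking $m$ satisfying $\gamma_{a,c}$ for some $c\sqsubseteq_L V(s)$. Take $c$ as first colour, and put
$$R=\{(a',r(x))\mid x\in C_s,\ a'\in m(x)\cup\{*\}\}.$$
By (ii), the tuple $(a,c,r(s),V(s),R)$ is consistent, say with witness $\rho$. Use the frame $(R,\rho)$, and map $(a',b')$ to $(a',x)$ for some $x$ witnessing $(a',b')\in R$.

Unfold from the initial position. Labelling copies of $(a,s)$ by $a$ gives a run of $\mathbb A$ under the first colouring, because branches avoiding $*$ follow the winning strategy. Labelling them by $r(s)$ gives a run of $\mathbb B$ under the second, because branches project to branches of $\mathbb S$. The colourings are related pointwise by $\sqsubseteq_L$. Proposition 2.2 yields a third colouring that makes $\varphi$ true and $\psi$ false, a contradiction. Hence $\theta\models\psi$. ∎

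**Proof of Theorem 4.3.** Propositions 4.4 and 4.5 give (7)⇒(1)⇒(2). Clearly (2)⇒(3), and (3)⇒(4) is Theorem 3.1.

For (2)⇒(5), let $\chi$ be monotone in $p$ and let $q$ be fresh. Then
$$\chi[q/p]\wedge\nu z.\big((q\to p)\wedge\Box z\big)\ \models\ \chi,$$
because the second conjunct defines a submodel in which $q$ is contained in $p$. A Lyndon interpolant is positive in $p$ and does not contain $q$. Substituting $p$ for $q$ shows that it is equivalent to $\chi$.

Clearly (5)⇒(6). For (4)⇒(6), a least fixpoint is MSO-definable as the intersection of all prefixed points. It is invariant because, by transfinite induction, inverse images under homomorphisms preserve its approximants.

Finally, (6)⇒(7) is Theorem 5.1 below. ∎

## 5. Monotone fixpoints

**Theorem 5.1.** *If a supported signature has an obstruction, then some formula of $\mu\mathrm{ML}_\Lambda$ is monotone in $p$ on all models, and no formula of $\mu\mathrm{ML}_\Lambda$ agrees with its least fixpoint on all finite models.*

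Fix an obstruction $(A,B,R,\mathcal A,\mathcal B)$, with $A$ and $B$ disjoint. Let $\alpha\in\mathrm{1ML}^+(A)$ and $\beta\in\mathrm{1ML}^+(B)$ define $\mathcal A$ and $\mathcal B$.

### 5.1. Records

We first need a way of giving a point several named successors.

**Proposition 5.2.** *Some $\tau\in T\{0,1\}$ is supported by neither $\{0\}$ nor $\{1\}$.*

*Proof.* Choose $\Gamma$ containing $\Box$ such that $\mathcal B$ is a union of $\equiv_\Gamma$-classes. Take $\xi,\zeta$ as in (O2), with least supports $U,U'$.

Suppose both supports have at most one element. If $U=\varnothing$, simulation for $\Box$ gives $U'=\varnothing$. If $U=\{a\}$, simulation for $\Diamond$ gives $U'=\{b\}$ with $aRb$. So there is a bijection $g:U\to U'$ whose graph lies in $R$. For $W\subseteq B$, the sets $R[g^{-1}[W]]$ and $W$ agree on $U'$. Hence $Tg(\xi)\in\lambda_B(\bar W)$ implies $\zeta\in\lambda_B(\bar W)$ for $\lambda\in\Gamma$. By duality $Tg(\xi)\equiv_\Gamma\zeta$, and $T\langle\mathrm{id},g\rangle(\xi)$ contradicts (O1).

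Thus one of the least supports has at least two elements. Map one of them to $0$ and everything else to $1$, and let $\tau$ be the resulting image of $\xi$ or $\zeta$. ∎

Write $\tau(s,s')$ for the image of $\tau$ under $0\mapsto s$, $1\mapsto s'$. At a point with this transition, $\Box\varphi$ holds iff $\varphi$ holds at both $s$ and $s'$.

Let $J=A\cup B$ and $I=J\cup\{\bar a\mid a\in A\}$, with fresh indices $\bar a$. Fix a complete binary tree of some depth $d$, with a surjective assignment of indices in $I$ to its leaves. Using letters $t_i$, define
$$[i]\varphi=\Box^d(t_i\to\Box\varphi),\qquad\langle i\rangle\varphi=\neg[i]\neg\varphi.$$
These are normal modalities on all models.

A *record with fields* $(s_i)_{i\in I}$ is a fresh copy of the binary tree, which we name by its root. An inner node has transition $\tau(\text{left child},\text{right child})$. A leaf with index $i$ satisfies $t_i$ and has transition $\tau(s_i,s_i)$. No other letters are set. At the root, both $[i]\varphi$ and $\langle i\rangle\varphi$ hold iff $\varphi$ holds at $s_i$.

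### 5.2. A monotone formula

In any model, let the *code* of a point be the set of $j\in J$ for which it satisfies $\langle j\rangle p$. For $b\in B$, put $c_b=\{b\}\cup\{a\mid aRb\}$. These sets are pairwise incomparable. Let $\kappa_b$ be the Boolean combination of the formulas $\langle j\rangle p$ saying that the code is $c_b$. Define
$$\begin{aligned}
\mathsf{hi}&=\Box\textstyle\bigvee_b\kappa_b\ \wedge\ \beta[b\mapsto\kappa_b],\\
\eta_a(q)&=\langle a\rangle p\ \wedge\ \langle\bar a\rangle q\ \wedge\ \textstyle\bigwedge_{e\in A\setminus\{a\}}[\bar e]\,\mathsf{hi},\\
\mathsf{lo}&=\nu q.\big(\neg\mathsf{hi}\ \wedge\ \Box\textstyle\bigvee_a\eta_a(q)\ \wedge\ \alpha[a\mapsto\eta_a(q)]\big),\\
\mathsf{over}&=\textstyle\bigwedge_b\bigvee_{j\in J\setminus c_b}\langle j\rangle p,\\
\mathsf{err}&=\mu q.\,\Diamond\big(\mathsf{over}\vee\textstyle\bigvee_a\langle\bar a\rangle q\big),\\
\chi&=\mathsf{lo}\vee\mathsf{err}.
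\end{aligned}$$

The formulas $\mathsf{lo}$ and $\mathsf{hi}$ partition the successors according to $\mathcal A$ and $\mathcal B$, respectively. By (O1), enlarging $p$ cannot move a point from $\mathsf{lo}$ to $\mathsf{hi}$. The formula $\mathsf{over}$ says that the code is contained in no $c_b$, and $\mathsf{err}$ covers the case where $p$ has grown that far.

**Proposition 5.3.** *The formula $\chi$ is monotone in $p$.*

*Proof.* Take any model and two values $P_0\subseteq P_1$ for $p$. Superscripts $0$ and $1$ denote extensions under these values. Codes can only grow. Since $\mathsf{err}$ is positive in $p$, we have $\mathsf{err}^0\subseteq\mathsf{err}^1$.

**Claim 1.** $\mathsf{hi}^0\setminus\mathsf{err}^1\subseteq\mathsf{hi}^1$.

*Proof of Claim.* For such a point $s$, the set $\big(\bigcup_b\kappa_b^0\big)\setminus\mathsf{over}^1$ supports $\sigma(s)$. Each of its points has some $c_b$ as old code, and a new code contained in some $c_{b'}$. By incomparability its code has not changed. So $\kappa_b^0$ and $\kappa_b^1$ agree on this support, for all $b$. ◀

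**Claim 2.** $\mathsf{lo}^0\cap\mathsf{hi}^1=\varnothing$.

*Proof of Claim.* The sets $\eta_a(\mathsf{lo})^0$ are pairwise disjoint. Indeed, a point in two of them would satisfy $\langle\bar a\rangle\mathsf{lo}\wedge[\bar a]\mathsf{hi}$ for some $a$, whereas $\mathsf{lo}$ implies $\neg\mathsf{hi}$.

Suppose $s\in\mathsf{lo}^0\cap\mathsf{hi}^1$. Then $U=\big(\bigcup_a\eta_a(\mathsf{lo})^0\big)\cap\big(\bigcup_b\kappa_b^1\big)$ supports $\sigma(s)$, and each point of $U$ determines a unique pair $(a,b)$. The index $a$ is in its old code, hence in its new code $c_b$. So $aRb$, and we obtain a map $f:U\to R$. The conjuncts involving $\alpha$ and $\beta$ say that the projections of $Tf(\sigma(s))$ lie in $\mathcal A$ and $\mathcal B$. This contradicts (O1). ◀

It now suffices to show that $W=\mathsf{lo}^0\setminus\mathsf{err}^1$ is contained in $\mathsf{lo}^1$. We check that $W$ is a postfixed point of the defining operator under $P_1$.

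Let $s\in W$. By Claim 2, $s\notin\mathsf{hi}^1$. Since $s\notin\mathsf{err}^1$, the set $N=\big(\bigwedge_a[\bar a]\neg\mathsf{err}\big)^1$ supports $\sigma(s)$. Claim 1 and normality of the modalities give
$$N\cap\eta_a(\mathsf{lo})^0\subseteq\eta_a(W)^1\qquad\text{for all }a.$$
As $\alpha$ is positive, $s$ satisfies $\Box\bigvee_a\eta_a(W)$ and $\alpha[a\mapsto\eta_a(W)]$ under $P_1$, as required. ∎

Given $\xi\in\mathcal A$, $\zeta\in\mathcal B$ and two points $u,v$, a *block over* $(u,v)$ consists of fresh points $x,y$ and fresh records $x_a$, $y_b$, for $a\in A$ and $b\in B$. The transition of $x$ is the image of $\xi$ under $a\mapsto x_a$. The transition of $y$ is the image of $\zeta$ under $b\mapsto y_b$. The fields are as follows.

| Record | Field $j\in J$ | Field $\bar e$, for $e\in A$ |
|---|---|---|
| $x_a$ | $v$ if $j=a$, otherwise $u$ | $x$ if $e=a$, otherwise $y$ |
| $y_b$ | $v$ if $j\in c_b$, otherwise $u$ | $y$ |

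**Proposition 5.4.** *In any model containing this block, if $p$ is false at $u$ and true at $v$, then $\chi$ is true at $x$ and false at $y$.*

*Proof.* The code of $y_b$ is $c_b$. So $y$ satisfies $\mathsf{hi}$, and hence not $\mathsf{lo}$. No $y_b$ satisfies $\mathsf{over}$, and all its fields $\bar e$ lead to $y$. Thus the complement of $\{y\}$ is a prefixed point of the operator defining $\mathsf{err}$. Therefore $\chi$ is false at $y$.

The code of $x_a$ is $\{a\}$, which is none of the $c_b$. If $x$ satisfied $\mathsf{hi}$, we would have $\xi\in T\varnothing$ and $\xi\in\mathcal B$, and $\rho=\xi$ would contradict (O1). So $x$ satisfies $\neg\mathsf{hi}$. Each $x_a$ satisfies $\eta_a(\{x\})$, and $\xi\in\mathcal A$. Hence $\{x\}$ is a postfixed point of the operator defining $\mathsf{lo}$. ∎

### 5.3. Undefinability of the fixpoint

**Proof of Theorem 5.1.** With three new letters, consider the formula
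$$\mathsf{base}\ \vee\ (\mathsf{all}\wedge\Box p)\ \vee\ (\mathsf{test}\wedge\chi).$$
By Proposition 5.3 it defines a monotone operator $F$ on the values of $p$. Let $\Psi$ be its least fixpoint.

Suppose a $\Lambda$-automaton $\mathbb C$ agrees with $\Psi$ on finite models. Let $\Gamma$ contain its modalities. Choose $\xi\preceq_\Gamma^R\zeta$ by (O2), and use these elements in all blocks. The *type* of a point $s$ is the set of states $q$ of $\mathbb C$ for which $\exists$ wins from $(q,s)$. Both types and $\Psi$ are invariant.

There are finitely many types. Choose finite pointed models of $\Psi$, with distinguished points $v_1,\dots,v_n$, realizing every type that any finite pointed model of $\Psi$ realizes. Here $n\ge1$, because a one-point model satisfying $\mathsf{base}$ satisfies $\Psi$.

Build a finite model $\mathbb S$ from their disjoint union by adding:

- points $z_1,\dots,z_n$ of colour $\{\mathsf{all}\}$;
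- for each $i$, a block over $(z_1,v_i)$, whose points $x^i,y^i$ have colour $\{\mathsf{test}\}$.

The transition of $z_i$ is $\tau(x^i,z_{i+1})$, where $z_{n+1}$ stands for $v_1$.

By Proposition 5.4, $x^i\in F(\{v_i\})\subseteq F(\Psi)=\Psi$. Consequently $z_n,\dots,z_1$ satisfy $\Psi$. So $\mathbb C$ accepts $(\mathbb S,z_1)$, and **$z_1$ has the same type as some $v_j$**.

Let $\mathbb S'$ result from changing the transition of $z_j$ to $\tau(y^j,z_{j+1})$. In $\mathbb S'$, the complement of $\{z_1,\dots,z_j,y^j\}$ is a prefixed point of $F$. Indeed, under this value of $p$ each of $z_1,\dots,z_j$ fails $\Box p$, and $y^j$ fails $\chi$ by Proposition 5.4. So $\Psi$ is false at $(\mathbb S',z_1)$.

We show that $\mathbb C$ nevertheless accepts $(\mathbb S',z_1)$. Let the relation $Z$ from $\mathbb S$ to $\mathbb S'$ consist of:

- all pairs $(s,s)$;
- the pair $(x^j,y^j)$;
- the pairs of corresponding nodes in the records $x_a^j$ and $y_b^j$, whenever $aRb$;
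- the *exceptional pair* $(z_1,v_j)$.

Every non-exceptional pair $(s,s')$ has equal colours and satisfies $\sigma(s)\preceq_\Gamma^Z\sigma'(s')$. This follows from (S2), applied to $\xi\preceq^R_\Gamma\zeta$ for the pair $(x^j,y^j)$ and to the identity relation for the other pairs. For the leaves of records, note that $aRb$ implies $a\in c_b$. Corresponding fields of $x_a^j$ and $y_b^j$ therefore form one of the pairs
$$(v_j,v_j),\quad(z_1,z_1),\quad(z_1,v_j),\quad(x^j,y^j),\quad(y^j,y^j),$$
all of which are in $Z$.

In the game on $\mathbb S'$, player $\exists$ maintains a parallel match on $\mathbb S$ that follows her winning strategy. The two matches have the same states, and their points are related by $Z$. At a non-exceptional pair she transfers her marking by (S1), and each reply of $\forall$ can be traced back to a reply in the parallel match. If the exceptional pair never occurs, she wins because she wins the parallel match.

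If it does occur, the current state belongs to the type of $z_1$ in $\mathbb S$, and hence to the type of $v_j$. The model containing $v_j$ is an unchanged submodel of $\mathbb S'$, so she switches to a winning strategy there. Thus $\mathbb C$ accepts $(\mathbb S',z_1)$, a contradiction. ∎

## 6. Examples

### 6.1. All monotone predicate liftings

The question of [6] concerns the signature $\Lambda_T$ of all monotone liftings. This signature is supported whenever $T$ preserves inverse images.

**Theorem 6.1.** *Let $T$ preserve inverse images. Then $\Lambda_T$ has the Janin–Walukiewicz property, and the other properties of Theorem 4.3, iff $T$ weakly preserves pullbacks of finite sets.*

*Proof.* A lifting with arguments indexed by $A$ is the same as a property of one-step models over $A$ that depends only on $Tm(\xi)$.

We first show that every $\mathcal A\subseteq TA$ is definable. Consider the following property: $\{x\mid m(x)\ne\varnothing\}$ supports $\xi$, and if $U=\{x\mid |m(x)|=1\}$ supports $\xi$, then the induced map $U\to A$ sends $\xi$ into $\mathcal A$. This is a lifting because $T$ preserves inverse images. It is monotone because a nonempty subset of a singleton is that singleton. Under the marking $a\mapsto\{a\}$ it defines $\mathcal A$.

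Let $R$ be the pullback of maps $f:A\to C$ and $g:B\to C$ between finite sets, and let $Tf(\xi)=Tg(\zeta)$. Since $R[U]=g^{-1}[f[U]]$, we have $\xi\preceq_\Gamma^R\zeta$ for every $\Gamma$. If no element of $TR$ projects to $\xi$ and $\zeta$, then $\{\xi\}$ and $\{\zeta\}$ form an obstruction.

Conversely, suppose $T$ weakly preserves pullbacks of finite sets. Then the Barr extension $\overline TR=\{(T\pi_1\rho,T\pi_2\rho)\mid\rho\in TR\}$ preserves composition of relations between finite sets. Suppose (O1) holds for $(A,B,R,\mathcal A,\mathcal B)$. Let $\lambda$ be the lifting saying that $(\xi',Tm(\xi))\in\overline T(\in)$ for some $\xi'\in\mathcal A$. It is monotone, since membership followed by inclusion is membership. It holds of every element of $\mathcal A$ under the marking $a\mapsto\{a\}$.

Let $\lambda\in\Gamma$, $\xi\in\mathcal A$ and $\xi\preceq_\Gamma^R\zeta$. Then $\lambda$ holds of $\zeta$ under the marking $m_R(b)=\{a\mid aRb\}$. Since $R$ is membership followed by the converse of $m_R$, we get $(\xi',\zeta)\in\overline TR$ for some $\xi'\in\mathcal A$. So $\zeta\notin\mathcal B$, and (O2) fails. ∎

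For example, consider systems with finitely supported weights in a commutative monoid whose only invertible element is $0$. By [11], the Janin–Walukiewicz theorem holds for this functor exactly when the monoid is refinable. It holds for $\mathbb N$. It fails for $\mathbb N\setminus\{1\}$, where $3+3=2+4$ has no refinement.

### 6.2. Probabilistic modalities

Let $T$ be the functor of finitely supported probability distributions. It weakly preserves pullbacks, but the outcome depends on the signature. The following three signatures are all supported.

**Thresholds.** Take the usual modalities $\xi(U)\ge r$ and $\xi(U)>r$, for rational $r$. Let $A=B=\{1,2,3,4\}$, and let $R$ be the equivalence relation that identifies only $3$ and $4$. Put
$$\mathcal A=\{\xi\mid\xi\{1,3\}=\tfrac12=\xi\{2,3\}\},\qquad\mathcal B=\{\zeta\mid\zeta\{1,3\}=\tfrac12>\zeta\{2,3\}\}.$$
The two projections of a distribution on $R$ agree at $1$ and at $2$. Since $\xi(1)=\xi(2)$ on $\mathcal A$ and $\zeta(1)>\zeta(2)$ on $\mathcal B$, condition (O1) holds.

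For (O2), take an irrational $u\in(0,\frac12)$ and
$$\xi=(u,\ u,\ \tfrac12-u,\ \tfrac12-u),\qquad\zeta=(u,\ u-\epsilon,\ \tfrac12-u,\ \tfrac12-u+\epsilon).$$
In the image of $\xi$ modulo $R$, every nonempty proper subset has irrational probability. So for small $\epsilon>0$ the images of $\xi$ and $\zeta$ are $\equiv_\Gamma$-equivalent, which gives $\xi\preceq_\Gamma^R\zeta$.

Thus **every property in Theorem 4.3 fails for the probabilistic μ-calculus with threshold modalities**. The example also refutes one-step Craig interpolation, with shared variables for the classes of $R$. It therefore conflicts with the interpolation theorem for all rank-1 logics stated in [18], as does the necessary condition found in [19].

**Linear inequalities.** All the properties hold if we allow $\sum_i r_i\,\xi(U_i)\ge r$ and its strict version, with rational coefficients and $r_i\ge0$. Definable sets are then finite unions of sets given by strict and non-strict rational linear inequalities. By the max-flow min-cut theorem, $(\xi,\zeta)\in\overline TR$ iff $\xi(U)\le\zeta(R[U])$ for all $U\subseteq A$.

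Apply Fourier–Motzkin elimination to the condition "some $\xi\in\mathcal A$ has $\xi(U)\le t_U$ for all $U$". The result is a positive Boolean combination of lower bounds on nonnegative linear combinations of the $t_U$. Reading $t_U$ as the probability of $\bigvee U$ gives a formula in $\mathrm{1ML}^+(A)$. It is true on $\mathcal A$ and, given (O1), false on $\mathcal B$ under $m_R$. By (S1), condition (O2) fails.

**Borel modalities.** Take all monotone liftings given by Borel subsets of the simplices $T\mathcal PA$. The first part of the proof of Theorem 6.1 shows that the definable sets are exactly the Borel sets.

Given (O1), the lifting $\lambda$ in that proof is an analytic set, upward closed for the closed preorder $\overline T(\subseteq)$. It is disjoint from the downward closure $D$ of $Tm_R[\mathcal B]$, which is also analytic. By Lusin's separation theorem [14], enlarge $\lambda$ to a Borel set disjoint from $D$. Take its upward closure, which is analytic and still disjoint from $D$, and repeat. The union after $\omega$ steps is a monotone Borel lifting that refutes (O2). So all the properties of Theorem 4.3 hold.

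However, uniform interpolation fails. Take finite sets $W\subset W'$ and a one-step formula describing a Borel subset of $T\mathcal PW'$ whose image in $T\mathcal PW$ is not Borel. A uniform interpolant over $W$ would give a Borel set $\mathcal C$, as in the proof of Proposition 3.2, that contains this image. It would also omit every point outside the image, since complements of singletons are definable. This is impossible. By [7], the signature has no disjunctive basis either.

### 6.3. Majority logic

On finite multisets, take the graded modalities together with "at least half" and "more than half" [17]. Let $A=\{1,2\}$, $B=\{1,2,3\}$ and $R=A\times B$. Put
$$\mathcal A=\{(n,n)\mid n\in\mathbb N\},\qquad\mathcal B=\{(n,n,1)\mid n\in\mathbb N\}.$$
The first set is defined by saying that each element has at least half of the weight. The second is defined by saying that $3$ has weight $1$ and that both $\{1,3\}$ and $\{2,3\}$ have more than half.

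Total weights are even in $\mathcal A$ and odd in $\mathcal B$, so (O1) holds. If $n$ exceeds all grades in $\Gamma$ and is positive, then $(n,n)\preceq_\Gamma^R(n,n,1)$, so (O2) holds. Hence every property in Theorem 4.3 fails for the majority μ-calculus.

We leave two questions open. We do not know whether the converse of Theorem 3.1 holds for signatures that are not supported. Also, Theorem 5.1 shows that, for supported signatures, one-step Lyndon interpolation is necessary for the Janin–Walukiewicz theorem over finite models. We have not shown that it is sufficient there, which would extend the theorem of Colcombet, Doumane and Kuperberg [3].
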